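\documentclass[11pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}
\allowdisplaybreaks

\title[Selective Restarts]{Selective Restarts:\\ Online Total Completion Time Below $3/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a scheduler who receives jobs over time and processes them on one machine to minimize the sum of their completion times. She may abort the running job, but all work done on it is then lost. Since 2002 the best competitive ratio known for this problem has been the $3/2$ of van Stee and La Poutr\'e, and it has been open whether that ratio can be improved. We show that it can. A deterministic policy that compares the scheduled finishing time of the running job with one threshold for each arriving job has competitive ratio exactly $29/20=1.45$. The proof splits the objective across job sizes and bounds the harm done by each spell of discarded work. It then pays for that harm with the delays that the offline optimum must itself impose in order to get ahead of the scheduler.
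\end{abstract}

\maketitle

\noindent\textit{Keywords:} Online scheduling, restarts, total completion time, competitive analysis.

\medskip

\noindent\textit{MSC:} 68W27, 90B35.

\section{Introduction}

Many tasks can be stopped but cannot be paused. An aborted database transaction is rolled back, a computation without checkpoints is run again from its first step, and an interrupted laboratory test has to be repeated. Whoever manages such tasks can always make room for an urgent arrival. The price is the work already invested.

This price is hard to assess when future arrivals are unknown. Letting a long job finish may hold up a large number of short ones. Aborting it delays that job, the jobs queued behind it, and possibly jobs that have not yet arrived. Moreover, the same job may be aborted several times, so that decisions which look reasonable one by one can add up to a long period in which the machine achieves almost nothing.

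In this paper we examine this trade-off in its most basic form: one machine, jobs released over time, and the sum of completion times as the objective. An online policy is judged by its \textit{competitive ratio}, the worst-case ratio between its cost and that of the best schedule chosen with full knowledge of the input. Without restarts, the best ratios are $2$ for deterministic policies and $e/(e-1)\approx1.582$ for randomized ones. Van Stee and La Poutr\'e \cite{vSLP} showed that restarts allow a deterministic policy to reach $3/2$. To our knowledge, no better policy, deterministic or randomized, has been found since.

We prove that $3/2$ is not optimal. Our policy always starts a shortest available job, and it aborts the running job only when a newcomer passes two tests. First, the newcomer must be able to finish before the running job would. Second, waiting must push the newcomer's completion beyond $1.45$ times its earliest possible completion time. The competitive ratio of this policy is exactly $1.45$.\footnote{We do not determine the best possible ratio. For deterministic policies it lies between the lower bound $1.2108$ of \cite{EvS} and our upper bound.}

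The reason is that discarded work is harmful only if the offline optimum uses the same time to get ahead. To get ahead, the optimum must process a long job without interruption, and so it must delay the short jobs that trigger our restarts. We distinguish three stages of such a lead. In the first, the optimum is in the middle of one long job, and the delays it imposes allow the analysis to build a reserve. In the second, that job may be finished and the optimum may be free to serve newcomers at once, so the reserve is spent. In the third, the optimum has begun another long job, and its completion times are late enough to pay for restarts directly.

Section~\ref{sec:lit} discusses earlier work, and Section~\ref{sec:model} describes the model and the policy. Section~\ref{sec:solve} proves the guarantee in steps: we derive an accounting identity, construct the reserve, and check that no source of funds is used twice. Section~\ref{sec:selective} shows that the guarantee is exact and examines the second test. Proofs are collected in the Appendix.

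\section{Literature Review}\label{sec:lit}

If interrupted work can be resumed, running the job with the shortest remaining time is optimal, even online \cite{Schrage}. Without preemption the offline problem is strongly NP-hard \cite{LRB} and has a polynomial-time approximation scheme \cite{Afrati}. Its online version has optimal deterministic ratio $2$ \cite{HV,PSW} and optimal randomized ratio $e/(e-1)$ \cite{CMNS,SV}.

\medskip

Restarts lie between these two models. They were introduced for the makespan by Shmoys, Wein and Williamson \cite{SWW}. Later work studies them for delivery times \cite{AHV}, the number of jobs completed on time \cite{HPW}, the makespan with release times \cite{HKTWZ}, the weighted makespan \cite{AJPSW}, and completion times with unknown job sizes \cite{JSSW}.

\medskip

For our problem, Epstein and van Stee \cite{EvS} proved the deterministic lower bound $1.2108$. The closest work is that of van Stee and La Poutr\'e \cite{vSLP}, whose $3/2$-competitive policy restarts when the newcomer can finish within two thirds of the scheduled finishing time of the running job. Like theirs, our policy adds a threshold rule to shortest-job-first, and our analysis uses the slack of some jobs to pay for the delays of others. Each of our two tests has a precedent for another objective. The first is the earliest-completion rule of Hoogeveen, Potts and Woeginger \cite{HPW}. The second is the relative completion time test that Amouzandeh et al.\ \cite{AJPSW} apply to unit jobs.

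\medskip

Our decomposition of the objective over nested sets of jobs is the one underlying the mean busy time relaxation; see Goemans et al.\ \cite{GQSSW}. We apply it directly to an optimal non-preemptive schedule instead of passing to a relaxation. This keeps track of the delays the optimum imposes on short jobs, which fund the reserve. The proofs below are self-contained.

\section{The model}\label{sec:model}

There is one machine and a finite set of jobs. Job $j$ has a release time $r_j\ge0$ and a size $p_j>0$, and the scheduler learns of the job and its size at time $r_j$. A job is \textit{pending} if it is released and unfinished.

An \textit{attempt} is an uninterrupted run of one job. An attempt at a job of size $q$ that begins at time $\sigma$ is scheduled to finish at $f=\sigma+q$. It is \textit{successful} if it runs until $f$. Otherwise it is \textit{aborted}, and the job must later be run from the beginning. The cost of a schedule is $\sum_jC_j$, where $C_j$ is the completion time of job $j$.

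An offline scheduler gains nothing from aborted attempts. We fix an optimal schedule without them, call it \textit{the optimum}, and write $\OPT$ for its cost and $\alpha_j$ for the time at which it starts job $j$. A policy with cost $\ALG$ is $\rho$-competitive if $\ALG\le\rho\,\OPT$ on every instance. Throughout, $y^+=\max\{y,0\}$ and
\[
\rho=\frac{29}{20},\qquad \delta=\rho-1=\frac{9}{20}.
\]

\subsection{Restart process.} The \textit{tolerance} of job $j$ is
\begin{equation}\label{eq:tolerance}
h_j=\max\{\,r_j+p_j,\ \rho r_j+\delta p_j\,\}.
\end{equation}

\begin{definition}\label{def:policy}
The selective restart policy acts as follows.
\begin{enumerate}
\item Whenever the machine is free and some job is pending, it starts a shortest pending job.
\item If job $j$ is released during an attempt scheduled to finish at $f$, it aborts that attempt and starts $j$ if and only if $f>h_j$.
\end{enumerate}
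\end{definition}

The condition $f>h_j$ says that $r_j+p_j<f$ and $f+p_j>\rho(r_j+p_j)$. These are the two tests of the Introduction. From now on $\ALG$ is the cost of this policy.

Simultaneous events are handled one at a time. A completion comes first, followed by the releases in any order, and the policy reacts after each event. An aborted attempt may therefore have length zero. When we say that a job is released \textit{during} an attempt, we refer to this order of events.

\begin{definition}
A burst is a maximal sequence of consecutive aborted attempts. The job whose release aborts the last of them is the closer of the burst. A job is old if it is pending when the first attempt of the burst begins. It is new if it is released during the burst and is not the closer.
\end{definition}

By maximality, the closer starts at the end of the burst and runs to completion. The next lemma collects what we need to know about the policy.

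\begin{lemma}\label{lem:structure}
Every attempt starts a shortest pending job. Moreover, consider a burst $[\sigma,\tau]$ whose first job has size $q$ and whose closer is $k$. Then $\sigma+q>h_k$, every old job has size at least $q$, and every new job $i$ satisfies
\[
h_i>h_k,\qquad p_i>p_k,\qquad r_i+p_i>\tau .
\]
\end{lemma}

In particular, no schedule can finish a new job by the end of the burst.

\section{Solving the model}\label{sec:solve}

The policy and the optimum may process the jobs in very different orders, so we do not compare them job by job. We fix a size $x$, look only at the jobs of size at most $x$, and compare the times at which the two schedules have done a given amount of work on those jobs. Integrating over $x$ recovers the objective. This gives an exact expression for $\ALG-\rho\,\OPT$ as a sum of costs minus two sources of funds (Proposition~\ref{prop:accounting}).

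The costs of idle periods and successful attempts can be paid locally (Lemma~\ref{lem:success}). Bursts require funds to be carried over time, and Proposition~\ref{prop:burst} shows that an explicit reserve is enough.

\subsection{Simplifying the problem}

Call a job of size at most $x$ an \textit{$x$-job}, and let $V_x$ be the total size of the $x$-jobs. Let $D_x(t)$ be the time in $[0,t]$ that the policy spends on successful attempts at $x$-jobs. For $0<v\le V_x$, let $a_x(v)$ be the first time at which $D_x$ reaches $v$. Let $o_x(v)$ be the first time at which the optimum has done $v$ units of work on $x$-jobs.

The \textit{exposure} at size $x$ and time $t$ is
\begin{equation}\label{eq:exposure}
F_x(t)=\int_0^{V_x-D_x(t)}\bigl(t+u-\rho\,o_x(D_x(t)+u)\bigr)^+\,du .
\end{equation}
It measures how far the remaining work on $x$-jobs would overshoot $\rho$ times its benchmark if it were done without a break from time $t$ on.\footnote{The exposure depends on the optimum and on jobs not yet released. It is used only in the analysis.}

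The time up to the policy's last completion splits into \textit{episodes}: idle periods, successful attempts and bursts. The cost of an episode $I=[t_1,t_2]$ is
\[
c(I)=\int\bigl(F_x(t_2)-F_x(t_1)\bigr)\frac{dx}{x^2}.
\]
The integral runs over $0<x<q$ if $I$ is a successful attempt at a job of size $q$, and over all $x>0$ otherwise. The two sources of funds are the \textit{surplus} $S$ and the \textit{allowances} $b_j$:
\[
S=\int_0^\infty\int_0^{V_x}\bigl(\rho\,o_x(v)-a_x(v)\bigr)^+\,dv\,\frac{dx}{x^2},
\qquad b_j=\frac{\delta p_j}{2}.
\]

\begin{proposition}\label{prop:accounting}
On every instance,
\[
\ALG-\rho\,\OPT=\sum_I c(I)-S-\sum_j b_j ,
\]
where the first sum is over all episodes.
\end{proposition}

We must therefore show that the funds cover the costs. Say that a job is \textit{blocked} by a successful attempt if it is released during that attempt and is shorter than the job being run.

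\begin{lemma}\label{lem:success}
An idle period has cost zero. The cost of a successful attempt is at most the sum of the allowances of the jobs it blocks.
\end{lemma}

\subsection{Candidate reserve.}

Consider a burst $[\sigma,\tau]$ whose first job has size $q$. A job is \textit{advanced} in this burst if the policy has not yet finished it and the optimum starts it strictly before $\tau$. The closer, which is released at $\tau$, is not advanced.

Order the advanced jobs as the optimum does, and call the first one the \textit{leader}. The optimum finishes all but the last of them before $\tau$. By Lemma~\ref{lem:structure}, all but the last are therefore old and have size at least $q$. If there are at least two advanced jobs and the last has size less than $q$, we call it the \textit{straggler}. A straggler is new.

A job $j$ is \textit{early} if it is the leader of some burst that begins before time $p_j$. Let $w_j(t)$ be the time in $[\alpha_j,t]$ that the policy spends in bursts while it has not finished $j$, with $w_j(t)=0$ for $t\le\alpha_j$. The reserve of an early job is
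\begin{equation}\label{eq:reserve}
R_j(t)=\Bigl(\frac{\delta}{2}+\rho\,\frac{w_j(t)}{p_j}\Bigr)(p_j-t)^+ .
\end{equation}
We put $R_j=0$ for all other jobs and $R=\sum_jR_j$. The reserve of an early job starts at its allowance $b_j$, and it is exhausted at time $p_j$, the first moment at which the optimum could have finished the job. The function $R$ is continuous and nonnegative, and it does not increase outside bursts.

Finally, if $k$ is the closer of the burst, let
\begin{equation}\label{eq:Sk}
S_k=\int_{p_k}^\infty\int_0^{p_k}\bigl(\rho\,o_x(D_x(\tau)+u)-\tau-u\bigr)^+\,du\,\frac{dx}{x^2}.
\end{equation}
This is the part of $S$ earned while the policy runs $k$. Different closers run at different times, so $\sum_kS_k\le S$.

\begin{proposition}\label{prop:burst}
Every burst $I=[\sigma,\tau]$ with closer $k$ satisfies
\[
c(I)+R(\tau)-R(\sigma)\le S_k+b_k+b^*,
\]
where $b^*$ is the allowance of the straggler, or zero if there is no straggler.
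\end{proposition}

\subsection{The competitive ratio}

We have drawn on allowances for four purposes. These uses do not overlap.

\begin{lemma}\label{lem:roles}
A job is blocked, a closer or a straggler in at most one episode, and it then has only one of these roles. Such a job is not early.
\end{lemma}

Adding up over the episodes gives our main result.

\begin{theorem}\label{thm:main}
The selective restart policy satisfies $\ALG\le\frac{29}{20}\,\OPT$ on every instance.
\end{theorem}

\section{Selective restarts}\label{sec:selective}

The second term of the tolerance \eqref{eq:tolerance} makes the policy more patient over time. A job of size $q$ can be aborted at time $t$ only if $t+q>\rho t$, so it is safe from time $q/\delta$ on. This patience has a cost, because a crowd of very short jobs may arrive just after a restart has ceased to be allowed. It is also needed, because otherwise a thin stream of short jobs can stall a long queue.

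\begin{proposition}\label{prop:tight}
The competitive ratio of the selective restart policy is exactly $29/20$. If the tolerance \eqref{eq:tolerance} is replaced by $r_j+p_j$, the competitive ratio is at least $2$.
\end{proposition}

The restart decision uses only the newcomer and the scheduled finishing time of the running job. Each release causes at most one restart, so with the pending jobs kept in a heap the policy handles $n$ jobs in $O(n\log n)$ operations.

\section{Conclusion}

A deterministic scheduler who may discard work can stay within a factor $1.45$ of the optimal total completion time. Hence $3/2$ is not the optimal competitive ratio with restarts. The same bound applies, a fortiori, to randomized policies.

The optimal deterministic ratio lies in $[1.2108,\,1.45]$ and remains unknown. There are two natural places to look for further gains. Our bounds on the exposure treat future work as infinitely divisible, and they leave the allowances of many jobs unused. In addition, our policy ignores how many jobs are waiting, although the instance that attains its ratio consists of many short jobs arriving together.

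\appendix

\section{Main proofs}

\subsection*{Proof of Lemma \ref{lem:structure}.}

We prove the first statement by induction over attempts. It is clear for an attempt begun on a free machine. Suppose that $j$ aborts an attempt at a job of size $q$ scheduled to finish at $f$. Then $r_j+p_j<f\le r_j+q$, so $p_j<q$. By induction, $j$ is shorter than every job that was pending when the aborted attempt began. Any other pending job $i$ was released during that attempt and did not abort it. Thus $r_i\le r_j$ and $h_i\ge f>h_j$. The tolerance is increasing in both release time and size, so $p_i>p_j$.

Now consider a burst. Old jobs have size at least $q$ by the first statement. Let $f_1=\sigma+q,f_2,\dots,f_n$ be the scheduled finishing times of its attempts. If job $i$ aborts attempt $l<n$, then $f_{l+1}=r_i+p_i\le h_i<f_l$. Hence
\[
\sigma+q=f_1>f_2>\dots>f_n>h_k .
\]
A new job $i$ either starts one of these attempts or is released during one without aborting it. In both cases $h_i\ge f_l$ for some $l$, so $h_i>h_k$. Since $r_i\le\tau=r_k$, this forces $p_i>p_k$. Finally, $\rho(r_i+p_i)\ge h_i>h_k>\rho\tau$. \qed

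\subsection*{Proof of Proposition \ref{prop:accounting}.}

A job completed at $C_j$ occupies $[C_j-p_j,C_j]$ in its successful attempt. Therefore
\[
\int_0^{V_x}a_x(v)\,dv=\sum_{j:\,p_j\le x}p_j\Bigl(C_j-\frac{p_j}{2}\Bigr).
\]
Integrating against $dx/x^2$ gives $\ALG-\frac12\sum_jp_j$, because $\int_{p_j}^\infty dx/x^2=1/p_j$. The same holds for the optimum, and so
\begin{align*}
\ALG-\rho\,\OPT
&=\int_0^\infty\int_0^{V_x}(a_x-\rho\,o_x)\,dv\,\frac{dx}{x^2}-\sum_jb_j\\
&=\int_0^\infty\int_0^{V_x}(a_x-\rho\,o_x)^+\,dv\,\frac{dx}{x^2}-S-\sum_jb_j .
\end{align*}
All integrals are finite, since $V_x$ is bounded and vanishes for small $x$.

Fix $x$. We have $F_x(0)=0$ because $o_x(u)\ge u$, and $F_x=0$ at the policy's last completion. Write
\[
F_x(t)=\int_{D_x(t)}^{V_x}\bigl(t-D_x(t)+v-\rho\,o_x(v)\bigr)^+dv .
\]
During a successful attempt at an $x$-job, $t-D_x(t)$ is constant. The exposure then falls by exactly the integral of $(a_x-\rho\,o_x)^+$ over the work done in that attempt. Hence $\int_0^{V_x}(a_x-\rho\,o_x)^+dv$ equals the total change of $F_x$ over all the other episodes. Integrating over $x$ gives $\sum_Ic(I)$. \qed

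\subsection*{Proof of Lemma \ref{lem:success}.}

We start with bounds on the exposure that are also needed for bursts. Fix $x$ and an episode that is not a successful attempt at an $x$-job. On this episode $D_x$ is a constant $D$, and
\[
F_x(t_2)-F_x(t_1)=\int_{t_1}^{t_2}m_x(t)\,dt,
\]
where $m_x(t)$ is the measure of the set of $u\in(0,V_x-D]$ with $t+u>\rho\,o_x(D+u)$. Let $U$ be the set of jobs, released or not, that the policy has not finished when the episode begins.

\begin{claim}\label{cl:exposure}
Suppose that by time $\alpha$ the optimum has done at most $P$ units of work on the $x$-jobs in $U$. Then, at every time $t$ of the episode,
\begin{equation}\label{eq:m}
m_x(t)\le P+\frac{(t+P-\rho\alpha)^+}{\delta},
\end{equation}
and if $P=0$,
\begin{equation}\label{eq:F}
F_x(t)\le\frac{\bigl((t-\rho\alpha)^+\bigr)^2}{2\delta}.
\end{equation}
In addition, $m_x(t)\le(t-\rho D)^+/\delta$.
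\end{claim}

\begin{proof}
The $x$-jobs outside $U$ have total size $D$. By time $\alpha$ the optimum has thus done at most $D+P$ units of work on $x$-jobs. For $u>P$ we get $o_x(D+u)\ge\alpha+u-P$, and hence
\[
t+u-\rho\,o_x(D+u)\le t+P-\rho\alpha-\delta(u-P).
\]
This gives \eqref{eq:m} and \eqref{eq:F}. The last bound follows in the same way from $o_x(D+u)\ge D+u$.
\end{proof}

If an idle period ends at $t$, no job of $U$ is released before $t$. Then \eqref{eq:F} with $\alpha=t$ gives $F_x(t)=0$. As $F_x$ is nonnegative and nondecreasing on the period, the cost is zero.

Consider a successful attempt at a job of size $q$ that ends at $f$, and let $x<q$. If $U$ contains no $x$-job, then $F_x(f)=0$. Otherwise let $i$ be an $x$-job of $U$ with the earliest release time. By \eqref{eq:F},
\[
F_x(f)\le\frac{\bigl((f-\rho r_i)^+\bigr)^2}{2\delta}.
\]
No $x$-job is pending when the attempt begins, by Lemma~\ref{lem:structure}. So if this bound is positive, $i$ is blocked by the attempt. Integrating over $x$, the cost is at most
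\[
\sum_{i\text{ blocked}}\frac{\bigl((f-\rho r_i)^+\bigr)^2}{2\delta}\Bigl(\frac1{p_i}-\frac1q\Bigr).
\]
It suffices to show that each blocked job satisfies
\begin{equation}\label{eq:blocked}
(f-\rho r_i)\sqrt{1-p_i/q}\le\delta p_i .
\end{equation}
We know that $f\le h_i$. If $f\le\rho r_i+\delta p_i$, then \eqref{eq:blocked} is immediate. Otherwise $f\le r_i+p_i$. As $f\ge q$, we have $r_i\ge q-p_i$, and therefore
\[
f-\rho r_i\le p_i-\delta r_i\le p_i-\delta(q-p_i).
\]
With $z=\sqrt{1-p_i/q}$, inequality \eqref{eq:blocked} now follows from $z(1-\rho z^2)\le\delta(1-z^2)$, which is Claim~\ref{cl:cubic} in Appendix~\ref{app:ineq}. \qed

\subsection*{Proof of Proposition \ref{prop:burst}.}

Let $q$ be the size of the first job of the burst, let $p=p_k$, and let $U$ and $m_x$ be as above. Thus $h_k=\max\{\tau+p,\rho\tau+\delta p\}$.

During the burst, $w_j$ grows only for advanced jobs, so no other reserve increases. Also, $R_j(\tau)=0$ whenever $p_j\le\tau$. If no job is advanced, \eqref{eq:F} with $\alpha=\tau$ gives $c(I)=0$, and there is nothing more to prove. Otherwise we are in one of two cases. Both sides of the proposition scale linearly with the unit of time, and we choose this unit as follows.

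\begin{itemize}
\item \textbf{Case 1:} apart from a possible straggler, the leader is the only advanced job. We scale its size to $1$, write $\alpha$ for its start in the optimum, and put $\sigma_0=\max\{\sigma,\alpha\}$.
\item \textbf{Case 2:} apart from a possible straggler, there are at least two advanced jobs. All of these have size at least $q$. We scale $q$ to $1$ and put $\sigma_0=\sigma$.
\end{itemize}
In both cases let $\ell=\tau-\sigma_0\ge0$.

\medskip

\noindent\textbf{Step 1: the length of the burst.} We show that we may assume
\begin{equation}\label{eq:constraints}
\ell+p\le1\qquad\text{and}\qquad \ell+\delta\tau+\delta p\le1 .
\end{equation}
Together these say that $\sigma_0+1\ge h_k$. If $q\le1$, this follows from Lemma~\ref{lem:structure}.

If $q>1$, we are in Case 1 and the leader is new. It is then the only advanced job, and $\sigma_0=\alpha$. Its tolerance exceeds $h_k$ and it is released by time $\alpha$. So either $\alpha+1>h_k$, which gives \eqref{eq:constraints}, or
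\[
\rho\alpha+\delta>\rho\tau+\delta p .
\]
Suppose the latter. If $\tau<1$, then $\ell\le\delta(1-p)$, and \eqref{eq:constraints} holds because $2\delta\le1$. If $\tau\ge1$, then $\tau-\rho\alpha\le\delta-\delta\tau\le0$, so $c(I)=0$ by \eqref{eq:F}. The leader's reserve vanishes at $\tau$, and the proposition holds. From now on we assume \eqref{eq:constraints}.

\medskip

\noindent\textbf{Step 2: sizes below $1$.} Define
\[
\Gamma(K)=\frac{\delta p}{2}+(1-p)\Bigl(K+\frac{\delta p}{2}\Bigr)=\delta p-\frac{\delta p^2}{2}+(1-p)K ,
\]
which is nondecreasing in $K$. If there is no straggler, let $\Delta=0$ and let $\varphi$ be the larger of $\tau$ and the time at which the optimum finishes the last advanced job. If there is a straggler, let $\tau-\Delta$ be its start in the optimum and let $\varphi=\tau$. We show that the sizes $x<1$ contribute at most $b^*$ to $c(I)$, and that
\begin{equation}\label{eq:credit}
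S_k+b_k\ge\Gamma(\rho\varphi-\tau)+\frac{\rho\Delta\ell}{\delta}.
\end{equation}
We use the following observation. If the optimum starts no $x$-job of $U$ before time $y$, then $o_x(D_x(\tau)+u)\ge y+u$. The inner integral in \eqref{eq:Sk} is then at least $p(\rho y-\tau+\delta p/2)$.

Suppose that there is no straggler. For $x<1$ no $x$-job is advanced, so the optimum starts no $x$-job of $U$ before $\varphi$. Hence $F_x(\tau)=0$. Integrating the observation with $y=\varphi$ over $p\le x<1$ gives \eqref{eq:credit}.

Suppose that there is a straggler, of size $s$. Then the leader is old, so $p<s<q\le1$. The optimum finishes a job of size at least $1$ before it starts the straggler, so $\tau\ge1+\Delta$. The straggler is released by time $\tau-\Delta$ and its tolerance exceeds $h_k$. Hence at least one of the following holds:
\begin{align}
s-p&\ge\Delta+\bigl(\delta\tau-(1-\delta)p\bigr)^+,\label{eq:T1}\\
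\delta(s-p)&\ge\rho\Delta .\label{eq:T2}
\end{align}
For $x<s$, the optimum starts no $x$-job of $U$ before $\tau-\Delta+s>\tau$, so $F_x(\tau)=0$. For $s\le x<1$, it starts none before $\tau-\Delta$, so
\[
F_x(\tau)\le\frac{\bigl((\rho\Delta-\delta\tau)^+\bigr)^2}{2\delta}.
\]
We have $\rho\Delta-\delta\tau\le\delta s$. This is clear under \eqref{eq:T2}. Under \eqref{eq:T1} we have $\Delta\le s-\delta\tau$, and $\tau\ge s$ gives
\[
\rho\Delta-\delta\tau\le\bigl(\rho-\delta(1+\rho)\bigr)s=0.3475\,s\le\delta s .
\]
The sizes $x<1$ thus contribute at most $(\delta s^2/2)\int_s^\infty dx/x^2=b^*$.

Next apply the observation with $y=\tau-\Delta+s$ for $p\le x<s$, and with $y=\tau-\Delta$ for $s\le x<1$. We obtain
\begin{align*}
S_k+b_k&\ge\Gamma(\delta\tau)+\rho\Bigl[\Bigl(1-\frac ps\Bigr)(s-\Delta)-\Bigl(\frac ps-p\Bigr)\Delta\Bigr]\\
&=\Gamma(\delta\tau)+\rho\bigl[s-p-(1-p)\Delta\bigr].
\end{align*}
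For \eqref{eq:credit} it remains to check that $s-p\ge\Delta(1-p+\ell/\delta)$. By \eqref{eq:constraints} and $\tau\ge1+\Delta$,
\[
\ell/\delta\le\tfrac{11}{9}-\Delta-p .
\]
In particular $1-p+\ell/\delta\le1/\delta$, which is enough under \eqref{eq:T2}. Under \eqref{eq:T1} it is enough that
\[
\Delta\bigl(\tfrac{11}{9}-2p-\Delta\bigr)\le\bigl(\delta\tau-(1-\delta)p\bigr)^+ .
\]
If $p\ge11/18$, the left side is not positive. Otherwise it is at most
\[
\bigl(\tfrac{11}{18}-p\bigr)^2\le\tfrac{11}{18}\bigl(\tfrac{11}{18}-p\bigr)\le\tfrac{9}{20}-\tfrac{11}{20}\,p\le\delta\tau-(1-\delta)p .
\]
This proves \eqref{eq:credit}.

Let $H$ be the contribution of the sizes $x\ge1$ to $c(I)$. We are left with proving
\begin{equation}\label{eq:goal}
H+R(\tau)-R(\sigma)\le\Gamma(\rho\varphi-\tau)+\frac{\rho\Delta\ell}{\delta}.
\end{equation}
Since $\int_1^\infty dx/x^2=1$, any bound on $\int_\sigma^\tau m_x(t)\,dt$ that holds for all $x\ge1$ is a bound on $H$.

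\medskip

\noindent\textbf{Step 3: proof of \eqref{eq:goal} in Case 1.} Let $J$ be the leader. By \eqref{eq:m} with $P=0$, we have $m_x(t)=0$ for $t\le\alpha$, so only $[\sigma_0,\tau]$ contributes to $H$. A straggler has size less than $\tau$, and $R_J$ does not increase before $\alpha$. Therefore
\[
R(\tau)-R(\sigma)\le R_J(\tau)-R_J(\sigma_0).
\]
We need two estimates for $x\ge1$ and $t\in[\sigma_0,\tau]$.

First, put $g=\tau-1$. By time $\tau-\Delta$ the optimum has done at most one unit of work on $U$. Also, $t+1-\rho\tau\ge1-\ell-\delta\tau\ge0$ by \eqref{eq:constraints}. So \eqref{eq:m} with $P=1$ gives
\begin{equation}\label{eq:m1}
m_x(t)\le\frac{t-\rho g+\rho\Delta}{\delta}.
\end{equation}

Second, suppose that $\sigma_0<1$. Then $J$ is early. Every job that the policy has finished has size at most $\sigma<1$. Hence, for all $x\ge1$, $D_x(\sigma)$ equals the total time $D$ spent so far on successful attempts. Put
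\[
M=\min\bigl\{\max\{\alpha,D\},\ \sigma_0/2\bigr\}.
\]
We claim that
\begin{equation}\label{eq:m2}
m_x(t)\le\frac{t-\rho M}{\delta}\qquad\text{and}\qquad w_J(\sigma_0)\ge\sigma_0-2M .
\end{equation}
The first bound follows from Claim~\ref{cl:exposure}, since $M\le\max\{\alpha,D\}$ and $t\ge\rho M$. The second is trivial if $M=\sigma_0/2$. Otherwise $M=\max\{\alpha,D\}$ and $\sigma_0=\sigma>\alpha$. Job $J$ is pending throughout $[\alpha,\sigma]$, so the policy is never idle there, and it spends at most $D$ of that time on successful attempts. Thus $w_J(\sigma)\ge\sigma-\alpha-D\ge\sigma-2M$.

We now distinguish three positions of $[\sigma_0,\tau]$.

\smallskip

\textit{(a) $\tau<1$.} There is no straggler, and $\varphi\ge1$. Since $w_J(\tau)=w_J(\sigma_0)+\ell$, definition \eqref{eq:reserve} gives
\[
R_J(\tau)-R_J(\sigma_0)=\rho\ell(1-\tau)-\Bigl(\frac\delta2+\rho\,w_J(\sigma_0)\Bigr)\ell .
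\]
By \eqref{eq:m2}, the left side of \eqref{eq:goal} is at most
\[
\ell\Bigl[\frac{\tau-\ell/2-\rho M}{\delta}+\rho(1-\tau)-\frac\delta2-\rho(\tau-\ell-2M)\Bigr].
\]
This is nonincreasing in $M$, because $1/\delta>2$. At $M=0$ it equals
\[
\ell\Bigl[\frac{49}{40}-\frac{61}{90}\Bigl(\tau-\frac\ell2\Bigr)\Bigr].
\]
By Claim~\ref{cl:first}, this is at most $\Gamma(\rho-\tau)\le\Gamma(\rho\varphi-\tau)$.

\smallskip

\textit{(b) $\sigma_0<1\le\tau$.} Now $R_J(\tau)=0$ and $1-\sigma_0=\ell-g\le\ell$. Let $M'=\max\{M,g\}$. By \eqref{eq:m1} and \eqref{eq:m2}, the left side of \eqref{eq:goal} is at most $\rho\Delta\ell/\delta$ plus
\[
\frac{\ell(\tau-\ell/2-\rho M')}{\delta}-\Bigl(\frac\delta2+\rho(\sigma_0-2M')\Bigr)(1-\sigma_0).
\]
The coefficient of $M'$ is $-\rho\ell/\delta+2\rho(1-\sigma_0)\le0$, so we may replace $M'$ by $g$. The result is
\[
\frac{\ell(1-\delta g-\ell/2)}{\delta}-\Bigl(\frac\delta2+\rho(1-\ell-g)\Bigr)(\ell-g).
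\]
By Claim~\ref{cl:second}, this is at most $\Gamma(\delta\tau)\le\Gamma(\rho\varphi-\tau)$.

\smallskip

\textit{(c) $\sigma_0\ge1$.} Here $\ell\le g$ and $R_J(\tau)=R_J(\sigma_0)=0$. By \eqref{eq:m1},
\[
H\le\frac{\ell(1-\delta g-\ell/2)}{\delta}+\frac{\rho\Delta\ell}{\delta},
\]
and Claim~\ref{cl:second} again gives \eqref{eq:goal}.

\medskip

\noindent\textbf{Step 4: proof of \eqref{eq:goal} in Case 2.} The optimum starts two jobs of size at least $1$ before $\tau$, so $\tau\ge1$ and $\varphi\ge2$. (If there is a straggler, both jobs are finished before $\varphi=\tau$.) By \eqref{eq:m} with $P=\alpha=0$, we have $m_x(t)\le\tau/\delta$. With \eqref{eq:constraints} and Claim~\ref{cl:third}, this gives
\[
H\le\frac{\tau\ell}{\delta}\le\tau\Bigl(\frac{20}{9}-\tau-p\Bigr)\le\Gamma(2\rho-\tau).
\]
A reserve can be larger at $\tau$ than at $\sigma$ only if it belongs to an advanced job of size $s>\tau$. Such a job is the last advanced job and is not a straggler, so $\varphi\ge1+s\ge2+(s-\tau)$. By \eqref{eq:reserve}, its reserve grows by at most $\rho\ell(s-\tau)/s$. Since $s\ge1$ and $\ell\le1-p$, we conclude that, whether or not such a job exists,
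\[
R(\tau)-R(\sigma)\le\rho(1-p)(\varphi-2)=\Gamma(\rho\varphi-\tau)-\Gamma(2\rho-\tau).
\]
Adding the last two displays proves \eqref{eq:goal}. \qed

\subsection*{Proof of Lemma \ref{lem:roles}.}

Each of the three roles refers to the episode during which the job is released. A blocked job is released during a successful attempt. A closer or a straggler is released during a burst, and a closer is not advanced. This proves the first statement.

Let $j$ have one of these roles. An earlier burst ends at a time $\tau\le r_j\le\alpha_j$, so $j$ is not advanced in it. Nor is $j$ a leader in the episode of its release. If $j$ is a closer, it is finished before any later burst begins. If $j$ is blocked, later bursts begin after the policy has completed a longer job. If $j$ is a straggler, they begin after the optimum has completed a longer job. In the last two cases they begin after time $p_j$. Hence $j$ is not early. \qed

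\subsection*{Proof of Theorem \ref{thm:main}.}

Since $R$ is nonnegative and does not increase outside bursts,
\[
\sum_{\text{bursts }[\sigma,\tau]}\bigl(R(\sigma)-R(\tau)\bigr)\le R(0)=\sum_{j\text{ early}}b_j .
\]
We add Lemma~\ref{lem:success} and Proposition~\ref{prop:burst} over all episodes and use $\sum_kS_k\le S$. This gives
\[
\sum_Ic(I)\le S+\sum_{\text{blocked}}b_j+\sum_{\text{closers}}b_j+\sum_{\text{stragglers}}b_j+\sum_{\text{early}}b_j\le S+\sum_jb_j ,
\]
where the last step is Lemma~\ref{lem:roles}. Proposition~\ref{prop:accounting} now yields $\ALG\le\rho\,\OPT$. \qed

\subsection*{Proof of Proposition \ref{prop:tight}.}

Release a job of size $1$ at time $0$, and $n$ jobs of size $n^{-2}$ at time $1/\rho$. The short jobs have tolerance above $1$, so they wait, and $\ALG\ge n+1$. Running them first shows that $\OPT\le(n+1)(1/\rho+1/n)+1$. Letting $n\to\infty$ shows that the competitive ratio is at least $\rho$. Theorem~\ref{thm:main} gives the reverse inequality.

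For the modified policy, let $\varepsilon=n^{-2}$. Release $n$ jobs of size $1$ at time $0$, and one job of size $\varepsilon$ at each time $i(1-2\varepsilon)$, $i=1,\dots,n$. Every short job aborts a long one, and no long job finishes before the last release. The cost is at least
\[
\sum_{i=1}^ni(1-2\varepsilon)+\sum_{i=1}^n\bigl(n(1-2\varepsilon)+i\bigr)=(2+o(1))\,n^2 .
\]
Alternating long and short jobs costs at most $2\sum_{i=1}^ni(1+\varepsilon)=(1+o(1))\,n^2$. \qed

\section{Four elementary inequalities}\label{app:ineq}

As before, $\rho=29/20$, $\delta=9/20$ and $\Gamma(K)=\delta p-\delta p^2/2+(1-p)K$.

\begin{claim}\label{cl:cubic}
For $z\ge0$, $\;z(1-\rho z^2)\le\delta(1-z^2)$.
\end{claim}

\begin{proof}
Put $d=z-0.6$. Twenty times the right side minus twenty times the left side is
\[
29z^3-9z^2-20z+9=(29z+25.8)\,d^2+0.52\,d+0.024\ge25.8\,d^2+0.52\,d+0.024 .
\]
The last quadratic is positive, since $0.52^2<4\cdot25.8\cdot0.024$.
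\end{proof}

\begin{claim}\label{cl:second}
Let $\ell,g,p\ge0$ satisfy $\ell+\delta(1+g)+\delta p\le1$. Then
\[
\frac{\ell(1-\delta g-\ell/2)}{\delta}-\Bigl(\frac\delta2+\rho(1-\ell-g)\Bigr)(\ell-g)^+\le\Gamma\bigl(\delta(1+g)\bigr).
\]
\end{claim}

\begin{proof}
The right side equals $\delta(1+g-pg-p^2/2)$, which decreases in $p$. We may therefore assume that $\delta p=E-\ell$, where $E=1-\delta-\delta g$ and $0\le\ell\le E$. After this substitution, the left side minus the right side is
\[
G(\ell)=\ell(1-g)-\delta g-\frac{\delta g^2}{2}-\frac{41}{360}-\Bigl(\frac\delta2+\rho(1-\ell-g)\Bigr)(\ell-g)^+ .
\]
Suppose that $\ell\le g$. If $g\ge1$, then clearly $G(\ell)<0$. If $g<1$, then
\[
G(\ell)\le g(1-\delta-g)-\frac{41}{360}\le\Bigl(\frac{11}{40}\Bigr)^2-\frac{41}{360}<0 .
\]
On the interval $g\le\ell\le E$, if it is nonempty, $G$ is convex. We have just treated the endpoint $\ell=g$. At the other endpoint,
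\[
G(E)=0.067375-\frac{41}{360}+0.261\,g-0.931375\,g^2\le-0.04+0.3\,g-0.9\,g^2\le-0.015 .\qedhere
\]
\end{proof}

\begin{claim}\label{cl:first}
Let $0\le\ell\le\tau\le1$ and $p\ge0$ satisfy \eqref{eq:constraints}. Then
\[
\ell\Bigl[\frac{49}{40}-\frac{61}{90}\Bigl(\tau-\frac\ell2\Bigr)\Bigr]\le\Gamma(\rho-\tau).
\]
\end{claim}

\begin{proof}
Let $G$ be the left side minus the right side. We keep $\ell$ fixed, and note that $\rho\ell\le\ell+\delta\tau\le1$, so $\ell\le20/29<0.7$.

For $\tau=1$ the statement is Claim~\ref{cl:second} with $g=0$. Moreover,
\[
\frac{\partial G}{\partial\tau}=1-p-\frac{61}{90}\,\ell\ge0 .
\]
We increase $\tau$ until either $\tau=1$ or $\tau+p=(1-\ell)/\delta$. Along the latter line, $G$ is a quadratic in $p$ with leading coefficient $1+\delta/2>0$. It therefore suffices to check the endpoints of the segment of this line on which $\tau\le1$ and $0\le p\le1-\ell$. An endpoint with $\tau=1$ has been treated.

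If $p=1-\ell$, then $\tau=\frac{11}{9}(1-\ell)$ and
\[
G=\Bigl(\frac{319}{810}-\frac{9}{40}\Bigr)\ell+\Bigl(\frac{61}{180}+\frac{9}{40}-\frac{319}{810}\Bigr)\ell^2-\frac9{40}
\le0.17\,\ell+0.18\,\ell^2-0.225<0 .
\]
If $p=0$, then $\tau=\frac{20}{9}(1-\ell)$ with $\frac{11}{20}\le\ell\le\frac{20}{29}$, and
\[
G=\frac{139}{180}-\Bigl(\frac{122}{81}+\frac{20}{9}-\frac{49}{40}\Bigr)\ell+\Bigl(\frac{122}{81}+\frac{61}{180}\Bigr)\ell^2
\le0.78-2.5\,\ell+1.85\,\ell^2 .
\]
The last expression is convex, and it is negative at $\ell=0.55$ and at $\ell=0.7$.
\end{proof}

\begin{claim}\label{cl:third}
For $\tau\ge1$ and $0\le p\le1$, $\;\tau\bigl(\frac{20}{9}-\tau-p\bigr)\le\Gamma(2\rho-\tau)$.
\end{claim}

\begin{proof}
The left side is linear in $p$ and the right side is concave, so it suffices to check $p=0$ and $p=1$. For $p=0$ the inequality reads $\tau(\frac{29}{9}-\tau)\le\frac{29}{10}$, which holds because $(\frac{29}{18})^2<\frac{29}{10}$. For $p=1$ it reads $\tau(\frac{11}{9}-\tau)\le\frac{9}{40}$, and for $\tau\ge1$ the left side is at most $\frac29<\frac9{40}$.
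\end{proof}

\end{document}
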